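# Finite-Domain Satisfiability of Monodic CTL\* via Finite Families in MSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** In monodic first-order CTL\*, quantifiers apply to state formulae, and temporal operators apply to formulae with at most one free variable. Its standard fragments were proved decidable over arbitrary domains in 2002. Finite domains are harder: every element carries its own fairness conditions, and a supply of elements that suffices for each branch of time need not suffice for the whole tree.

We prove that finite-domain satisfiability is decidable whenever finite satisfiability is decidable for the classical part of the fragment. This holds with past operators and, more generally, with arbitrary MSO-definable temporal connectives. We also decide satisfiability of $\mathrm{PDL}\times\mathbf K_n$ over finite product frames. Both results follow by eliminating, over regular trees, a quantifier that ranges over finite families of labellings. The elimination combines positional determinacy of Rabin games with the Graham–Rothschild theorem.

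## 1 Introduction

**Monodic logics.** First-order temporal logic describes a structure that changes over time, and even its small fragments are undecidable. Hodkinson, Wolter and Zakharyaschev [15] regained decidability by requiring formulae to be *monodic*: a temporal operator may govern at most one free variable. Over linear time, the monodic versions of the usual decidable equality-free fragments are decidable. The same approach works for many modal logics [21, 8].

**Branching time.** For CTL\* one further restriction is needed, since its unrestricted one-variable fragment is undecidable. Decidability returns once first-order quantifiers are applied to state formulae only [16]. We call the resulting logic *monodic CTL\**. Its decision procedure supplies witnesses from an infinite domain.

**Finite-domain reasoning.** Consider the one-variable sentence

$$
\begin{aligned}
\psi:={}&\mathsf{AG}\big(\mathsf{EX}b\wedge\mathsf{EX}\neg b\wedge\exists x\,L(x)\wedge\exists x\,R(x)\wedge\neg\exists x\,(L(x)\wedge R(x))\big)\\
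&\wedge\ \forall x\,\mathsf A\Big(\mathsf{GF}\big(L(x)\vee R(x)\big)\to\mathsf{GF}\big((L(x)\wedge\mathsf Xb)\vee(R(x)\wedge\mathsf X\neg b)\big)\Big).
\end{aligned}
$$

At every moment some clients make a request on the left and others on the right. The next moment decides which side is served. A client that requests infinitely often must be served infinitely often.

Using fresh clients at every moment gives a model of $\psi$. Along a single branch known in advance, two clients suffice, as they can take turns on the served side. Nevertheless, $\psi$ has no model with a finite domain. To see this, order the clients and always move to a successor that does not serve the least requesting client. The least client that requests infinitely often on this branch is served only finitely often.

**Related work.** The closest results that we know of fall into three groups.

- *Linear time.* Monodic fragments are decidable over finite domains [15]. The sentence $\psi$ shows that these results cannot be applied one branch at a time.
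- *Arbitrary domains.* Monodic CTL\* [16] and the product $\mathrm{PDL}\times\mathbf K_n$ [8] are decidable when the second dimension may be infinite.
- *Populations.* Bertrand et al. [2] characterise the plays that finitely many tokens can realise, but their tokens have no individual fairness conditions. In explorable automata [14], *some* token must accept, whereas we need *all* of them to accept.

We know of no published decision procedure for monodic CTL\* over finite domains, even with one variable.

**Our motivation.** When elements stand for processes or database entries, the intended domain is finite but of unknown size. Fairness towards each element is a natural requirement in this setting, and strong fairness is a standard reason for passing from CTL to CTL\*. The problem also isolates a basic question about tree automata: when can finitely many accepting runs jointly visit a prescribed set of states at every node?

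**Our results.** We prove the following.

> **Theorem (Main result).** Finite-domain satisfiability is decidable for the monadic, the two-variable and the guarded fragments of monodic CTL\* with past.

Theorem 3.6 gives the general statement, for any suitable classical fragment and any connectives definable in monadic second-order logic (MSO). It also covers products with $\mathbf K_n$. Both parts follow from Theorem 3.5, which decides an extension of MSO by a quantifier over finite families.

The main idea is that the ordering argument used against $\psi$ is the only kind of argument ever needed. We number the runs of an automaton and record, at each node, the states in the order of their first occurrence. For regular trees of such records, realisability can be tested branch by branch.

Certifying finiteness by a regular condition that is exact on regular trees is a scheme due to Bojańczyk [3], also used by Bednarczyk and Swoboda [1]. Making a decision rule depend only on an order by a Ramsey argument is classical too; see, for example, [18]. Here the rule is a positional strategy, and the required Ramsey theorem is the dual one [12]. The routine translations of the logics are in the appendix.

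## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$.

**Monodic CTL\*.** Terms are variables or constants, and there is no equality. State formulae $\varphi$ and path formulae $\gamma$ are given by

$$
\varphi::=P(\bar t)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid\mathsf E\gamma,
\qquad
\gamma::=\varphi\mid\neg\gamma\mid\gamma\wedge\gamma\mid\gamma\,\mathsf U\,\gamma\mid\gamma\,\mathsf S\,\gamma .
$$

Here $\mathsf U$ and $\mathsf S$ are strict until and since, and $\mathsf A,\mathsf X,\mathsf F,\mathsf G$ are the usual abbreviations.

A *flow* is a rooted tree whose nodes have finite depth and may carry labels from a finite set. For CTL\* we use unlabelled flows without leaves, of arbitrary branching. A *model* consists of a flow, a non-empty domain $D$, and a first-order structure on $D$ at each node. Constants have the same value at all nodes. The quantifier $\mathsf E$ ranges over all branches through the current node. A sentence is *finite-domain satisfiable* if it holds at the root of a model with finite $D$.

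**Connectives.** A *connective* is an MSO formula $\theta(v,U_1,\dots,U_k)$ over flows. The *temporal formula* $\theta(\alpha_1,\dots,\alpha_k)$ holds at $v$, under an assignment, if $\theta$ is true of $v$ and the sets of nodes where the $\alpha_i$ hold under that assignment. Every $\mathsf E\gamma$ is a connective applied to the maximal state subformulae of $\gamma$. A formula is *monodic* if each temporal subformula has at most one free variable.

A *temporal language* is a set of connectives together with an MSO-definable class of countable flows. Countable flows suffice for CTL\* (Lemma A.1), so CTL\* is such a language.

**Profiles.** Let $\varphi$ be a monodic sentence, and let $\mathrm{sub}(\varphi)$ consist of its state subformulae with at most one free variable. A *type* is a subset of $\mathrm{sub}(\varphi)$.

Give each temporal subformula a fresh *surrogate* predicate, unary if the subformula has a free variable and nullary otherwise. Let $\overline\alpha$ be the classical formula obtained from $\alpha$ by replacing its maximal temporal subformulae with their surrogates. In a classical structure $\mathfrak B$, an element $b$ has the type $\{\alpha\in\mathrm{sub}(\varphi):\mathfrak B\models\overline\alpha(b)\}$.

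The *profile* of $\mathfrak B$ is the pair $(S,(\tau_c)_c)$, where $S$ is the set of types of its elements and $\tau_c$ is the type of the constant $c$ of $\varphi$. Such a pair is *feasible* if it is the profile of a finite structure. Equivalently, the sentence

$$
\forall x\bigvee_{\tau\in S}\overline\tau(x)\ \wedge\ \bigwedge_{\tau\in S}\exists x\,\overline\tau(x)\ \wedge\ \bigwedge_c\overline{\tau_c}(c)
$$

has a finite model, where $\overline\tau(x)$ says that $x$ has type $\tau$. If $\varphi$ is monadic, two-variable or guarded, then so is this sentence (in the last case, use the guard $x=x$). Feasibility is then decidable [5, 11, 10].

**Products.** *Product formulae* are built from propositional letters using Boolean operations, connectives, and diamonds $\Diamond_1,\dots,\Diamond_n$. They are evaluated at pairs $(v,d)$, where $v$ is a node of a flow and $d$ is a point of a Kripke frame $(D,R_1,\dots,R_n)$. Connectives act on $v$ with $d$ fixed, and $\Diamond_i$ follows $R_i$ with $v$ fixed. Finite-domain satisfiability again asks for truth at the root, for some $d$, with $D$ finite.

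**Trees and automata.** For a finite set $B$, a *$B$-tree* is a map $\{0,1\}^*\to B$. It is *regular* if it has finitely many distinct subtrees. We let MSO variables range over such trees, coded by tuples of sets. We use two theorems of Rabin [19]; see also [20].

- The MSO theory of the binary tree is decidable.
- *Basis theorem.* If an MSO formula $\Psi(X,Y)$ holds for some $X$ and a regular $Y$, then it holds for some regular $X$ and the same $Y$. The parameter is permitted because every regular tree is MSO-definable.

An *automaton* is a tuple $\mathcal A=(Q,I,\Delta_0,\Delta_1,\Omega,\pi)$ with $Q$ finite, $I\subseteq Q$, $\Delta_0,\Delta_1\subseteq Q^2$, $\Omega\colon Q\to\mathbb N$ and $\pi\colon Q\to B$. A *thread* along directions $d_0d_1\ldots\in\{0,1\}^\omega$ is a sequence $r\colon\mathbb N\to Q$ such that:

- $r(0)\in I$;
- $(r(i),r(i+1))\in\Delta_{d_i}$ for all $i$;
- the largest priority $\Omega(r(i))$ occurring infinitely often is even.

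A *run* is a $Q$-tree that spells a thread along every branch, so runs are accepting by definition. For every MSO formula one can compute an automaton such that the models of the formula are exactly the trees $\pi\circ\rho$ for runs $\rho$. Indeed, let $Q$ be the set of transitions of an equivalent nondeterministic parity automaton [20].

**Finite families.** The *shadow* of $B$-trees $X_1,\dots,X_N$, where $N\geq0$, is the $\mathcal P(B)$-tree

$$
v\mapsto\{X_1(v),\dots,X_N(v)\}.
$$

The formula $\mathsf{Fin}_Z X.\,\Psi$ binds $X$ and says that $Z$ is the shadow of finitely many trees $X$ satisfying $\Psi$. It can express, for instance, that a set is a finite union of sets with a given MSO property. The logic $\mathrm{MSO}_{\mathsf{Fin}}$ is the closure of the MSO formulae under $\wedge$, $\vee$, $\exists$ and $\mathsf{Fin}$.

The following translations are proved in Appendix A.

**Lemma 2.1.** *From a monodic sentence $\varphi$ of a temporal language and the list of its feasible profiles, one can compute an $\mathrm{MSO}_{\mathsf{Fin}}$ sentence that is true iff $\varphi$ is finite-domain satisfiable.*

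**Lemma 2.2.** *From a product formula $\varphi$ of a temporal language, one can compute an $\mathrm{MSO}_{\mathsf{Fin}}$ sentence that is true iff $\varphi$ is finite-domain satisfiable.*

> **Convention.** In Sections 3–5, $\mathcal A$ denotes an arbitrary automaton with components named as above. All constructions are effective in $\mathcal A$.

## 3 Lineups: Ordered Summaries of Finite Families

The sentence $\psi$ shows that a shadow can be attainable on every branch without being attainable on the tree. We therefore retain slightly more information.

For $a\in Q^N$ with $N\geq1$, let $\mathrm{fst}(a)$ be the list obtained by keeping only the first occurrence of each state. For example, $\mathrm{fst}(qqpqsp)=qps$. Let $\Lambda$ be the finite set of non-empty repetition-free lists over $Q$, and put $\Gamma:=\Lambda\times\{0,1\}$.

**Definition 3.1 (Lineups).** The *lineup* of runs $\rho_1,\dots,\rho_N$ is the $\Lambda$-tree

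$$
v\mapsto\mathrm{fst}(\rho_1(v)\cdots\rho_N(v)).
$$

A $\Lambda$-tree is *realisable* if it is the lineup of finitely many runs.

A word $(\lambda_0,d_0)(\lambda_1,d_1)\ldots\in\Gamma^\omega$ is *realisable* if there are finitely many threads $r_1,\dots,r_N$ along $d_0d_1\ldots$ with $\mathrm{fst}(r_1(i)\cdots r_N(i))=\lambda_i$ for all $i$. It is a *branch word* of a $\Lambda$-tree $\ell$ if $\lambda_i=\ell(d_0\cdots d_{i-1})$ for all $i$.

Section 4 establishes the following test for single branches.

**Lemma 3.2.** *One can compute an $\omega$-regular language $W\subseteq\Gamma^\omega$ such that an ultimately periodic word belongs to $W$ iff it is realisable.*

Call a $\Lambda$-tree *certified* if all its branch words belong to $W$. This is an MSO property.

**Lemma 3.3.** *Every regular realisable $\Lambda$-tree is certified.*

*Proof.* The branch words of a regular tree form an $\omega$-regular language. If its difference with $W$ were non-empty, that difference would contain an ultimately periodic word. Restricting the realising runs to the corresponding branch shows that this word is realisable. This contradicts Lemma 3.2. ∎

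The converse is the core of the paper and is proved in Section 5.

**Theorem 3.4.** *A regular $\Lambda$-tree is realisable iff it is certified.*

We first derive the consequences.

**Theorem 3.5 (Elimination).** *For every $\mathrm{MSO}_{\mathsf{Fin}}$ formula $\Phi$ one can compute an MSO formula $\Phi^*$ that agrees with $\Phi$ on all regular arguments. In particular, truth of $\mathrm{MSO}_{\mathsf{Fin}}$ sentences is decidable.*

*Proof.* **Regular witnesses.** Let $\Phi^{[N]}$ be the MSO formula obtained by restricting every $\mathsf{Fin}$ to families of size at most $N$. It implies $\Phi^{[N+1]}$. By induction, $\Phi$ holds of given arguments iff some $\Phi^{[N]}$ does. In the $\mathsf{Fin}$ case, take the maximum of the size of the family and the bounds for its members.

Suppose now that $\exists X.\,\Psi$ or $\mathsf{Fin}_ZX.\,\Psi$ holds of regular arguments. Fix the number of witnesses and an $N$ for which they all satisfy $\Psi^{[N]}$. The requirements on the witnesses then form an MSO formula, so the basis theorem lets us choose them regular.

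**Induction.** We keep MSO formulae unchanged and let $^*$ commute with $\wedge$ and $\vee$. Since witnesses can be chosen regular, replacing $\Psi$ by $\Psi^*$ under $\exists$ or $\mathsf{Fin}$ does not affect truth on regular arguments. It remains to treat $\mathsf{Fin}_ZX.\,\Psi(X,Y)$, where $\Psi$ is in MSO and $Y$ collects its other free variables.

Let $\mathcal A$ be an automaton for $\Psi$, with $\pi=(\pi_X,\pi_Y)$. Our MSO formula says that either $Z$ is constantly $\emptyset$, or there is a certified $\Lambda$-tree $\ell$ such that, for every node $v$,

$$
\{\pi_X(q):q\in\ell(v)\}=Z(v)
\quad\text{and}\quad
\{\pi_Y(q):q\in\ell(v)\}=\{Y(v)\}. \tag{1}
$$

The first alternative corresponds exactly to the empty family. Let $Y$ and $Z$ be regular.

If such an $\ell$ exists, the basis theorem gives a regular one. By Theorem 3.4, it is the lineup of runs $\rho_1,\dots,\rho_N$. By (1), the trees $\pi_X\circ\rho_j$ satisfy $\Psi(\cdot,Y)$ and have shadow $Z$.

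Conversely, a witnessing family of size $N\geq1$ gives $N$ runs whose lineup satisfies (1). For this fixed $N$, that is an MSO condition on the runs, so they can be chosen regular. Their lineup is regular and realisable, hence certified by Lemma 3.3. ∎

> **Deciding finite-domain satisfiability**
> 1. Translate the input into an $\mathrm{MSO}_{\mathsf{Fin}}$ sentence $\Phi$. *(Lemmas 2.1 and 2.2.)*
> 2. Eliminate the quantifiers $\mathsf{Fin}$, innermost first, to obtain $\Phi^*$. *(Theorem 3.5.)*
> 3. Accept iff $\Phi^*$ holds in the binary tree. *(Rabin's theorem.)*

This proves the following theorem, of which the main result is an instance.

**Theorem 3.6.** *In every temporal language, finite-domain satisfiability is decidable for*

1. *every class of monodic sentences for which feasibility of profiles is decidable;*
2. *all product formulae.*

For the usual future-time logics, the temporal dimension can be made finite as well.

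**Corollary 3.7.** *Satisfiability of $\mathrm{PDL}\times\mathbf K_n$ in products of two finite frames is decidable. So is satisfiability in finite Kripke structures with finite domains, for past-free CTL\* sentences from a class as in Theorem 3.6(1).*

*Proof.* PDL is a temporal language: labels record the action leading to a node, and $\langle p\rangle\alpha$ is a connective applied to $\alpha$ and to the tests of the program $p$.

Fix a finite $D$ with its relations $R_i$, or with its interpretation of constants. Expanding each $\Diamond_i$, respectively each $\exists x$, into a disjunction gives a propositional PDL or CTL\* formula. Both logics are invariant under unravelling and have the finite model property [7]. So the expanded formula has a finite model iff it has a model on a countable flow. Apply Theorem 3.6. ∎

## 4 Lassos: A Regular Test for Single Branches

We prove Lemma 3.2. Following Calbrix, Nivat and Podelski [6], we represent ultimately periodic words by finite ones.

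A *lasso* is a pair $(u,w)\in\Gamma^*\times\Gamma^+$. Write $uw=(\lambda_0,d_0)\cdots(\lambda_{n-1},d_{n-1})$. Put $i^+:=i+1$ for $i<n-1$, and $(n-1)^+:=|u|$.

**Definition 4.1.** A *lasso thread* is a map $r\colon\{0,\dots,n-1\}\to Q$ such that:

- $r(0)\in I$;
- $r(i)$ occurs in $\lambda_i$ and $(r(i),r(i^+))\in\Delta_{d_i}$, for all $i$;
- $\max\{\Omega(r(i)):i\geq|u|\}$ is even.

The lasso is *good* if there are lasso threads $r_1,\dots,r_N$ with $\mathrm{fst}(r_1(i)\cdots r_N(i))=\lambda_i$ for all $i$.

Unrolling the lasso threads shows that if $(u,w)$ is good, then so is $(uw^k,w^k)$ for every $k\geq1$.

**Lemma 4.2.** *An ultimately periodic word is realisable iff it equals $uw^\omega$ for some good lasso $(u,w)$.*

*Proof.* Lasso threads unroll to threads, which gives one direction.

For the other, let $r_1,\dots,r_N$ realise $xy^\omega$. Some tuple in $Q^N$ occurs as $(r_1(i),\dots,r_N(i))$ at infinitely many positions of the form $i=|x|+k|y|$. Choose such a position $i$ from which each thread visits only states that it visits infinitely often. Choose a later such position $i'$ so that each thread visits all of these states within $[i,i')$.

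Let $u$ be the prefix of length $i$, and let $w$ be the factor occupying $[i,i')$. Then $uw^\omega=xy^\omega$, and the restrictions of the threads to $[0,i')$ show that $(u,w)$ is good. ∎

Goodness involves an unbounded number of threads, but they can be found greedily. A *cell* is a pair $(i,q)$ with $q$ in $\lambda_i$. A lasso thread $r$ *visits* the cells $(i,r(i))$. A set $P$ of cells *enables* $r$ if it contains $(i,q)$ whenever $q$ strictly precedes $r(i)$ in $\lambda_i$. We call $P$ *closed* if it contains all cells visited by the lasso threads that it enables.

**Lemma 4.3.** *A lasso is good iff its only closed set is the set of all cells.*

*Proof.* Let $r_1,\dots,r_N$ witness goodness, and let $P$ be closed. Every state preceding $r_j(i)$ in $\lambda_i$ is among $r_1(i),\dots,r_{j-1}(i)$. By induction on $j$, the set $P$ therefore enables $r_j$ and contains its cells. Every cell is visited by some $r_j$, so $P$ contains all cells.

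Conversely, we choose lasso threads one by one. Let $P_j$ be the set of cells visited by $r_1,\dots,r_j$. We maintain that $\mathrm{fst}(r_1(i)\cdots r_j(i))$ is a prefix of $\lambda_i$ for every $i$, starting with empty prefixes.

If $P_j$ misses a cell, it is not closed. It then enables a lasso thread $r_{j+1}$ that visits a new cell. At each position $i$, all predecessors of $r_{j+1}(i)$ in $\lambda_i$ are in the current prefix. Hence $r_{j+1}(i)$ either belongs to that prefix or immediately follows it, and the invariant is preserved. After finitely many steps all cells are visited, so the lasso is good. ∎

*Proof of Lemma 3.2.* Let $K:=\{u\#w:(u,w)\text{ is a good lasso}\}$. Sets of cells and lasso threads are labellings of positions by finite alphabets. Thus Lemma 4.3 defines $K$ in MSO over finite words. We can therefore compute a morphism $\eta$ into a finite monoid with $K=\eta^{-1}(\eta(K))$ [20].

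For an element $s$ of this monoid, let $L_s:=\Gamma^+\cap\eta^{-1}(s)$. Define $W$ as the union of the languages $L_sL_e^\omega$ over all pairs satisfying

$$
se=s,\qquad ee=e,\qquad s\,\eta(\#)\,e\in\eta(K).
$$

A realisable ultimately periodic word equals $uw^\omega$ for a good lasso $(u,w)$. Choose $k\geq1$ such that $e:=\eta(w^k)$ is idempotent, and put $s:=\eta(uw^k)$. Since $(uw^k,w^k)$ is good, the word lies in $L_sL_e^\omega\subseteq W$.

Conversely, suppose $xy^\omega=z_0z_1z_2\cdots$, where $z_0\in L_s$ and $z_1,z_2,\ldots\in L_e$ for a pair as above. Choose $i<j$ such that $|z_0\cdots z_i|$ and $|z_0\cdots z_j|$ are at least $|x|$ and congruent modulo $|y|$. Put $u:=z_0\cdots z_i$ and $w:=z_{i+1}\cdots z_j$. Then $xy^\omega=uw^\omega$ and $\eta(u\#w)=s\,\eta(\#)\,e$. So $(u,w)$ is good, and the word is realisable by Lemma 4.2. ∎

## 5 Soundness: From Single Branches to Whole Trees

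Fix a regular certified $\Lambda$-tree $\ell$, and let $V$ be its finite set of subtrees. For $t\in V$, write $\lambda(t)$ for its root label and $t\cdot d$ for its subtree in direction $d$. We use the acceptance game of Gurevich and Harrington [13], played for $N$ runs at once.

**Definition 5.1.** The game $\mathcal G_N$ is played by *Builder* and *Pathfinder*. Pathfinder's positions are the pairs $(t,a)\in V\times Q^N$ with $\mathrm{fst}(a)=\lambda(t)$.

- Builder starts by choosing such a position $(\ell,a)$ with $a\in I^N$.
- At $(t,a)$, Pathfinder chooses $d\in\{0,1\}$.
- At $(t,a,d)$, Builder chooses a position $(t\cdot d,a')$ with $(a_j,a'_j)\in\Delta_d$ for all $j\in[N]$.

If Builder cannot move, the play enters a sink that is losing for her. Otherwise she wins iff, in every coordinate, the largest priority occurring infinitely often is even.

A winning strategy for Builder assigns a tuple in $Q^N$ to each finite sequence of directions. Its coordinates are $N$ runs with lineup $\ell$. It therefore suffices to show that Builder wins some $\mathcal G_N$.

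A *Rabin condition* is a finite disjunction of conditions of the form "visit this set infinitely often and that set finitely often". Pathfinder's objective is of this kind. It has one disjunct for the sink. For each coordinate $j$ and odd priority $p$, it has a disjunct saying that coordinate $j$ sees $p$ infinitely often and larger priorities finitely often.

**Fact 5.2** ([17, 22]). *In a game on a finite graph in which one player has a Rabin objective, either the opponent has a winning strategy, or that player has a winning strategy depending only on the current position.*

Such a *positional* strategy for Pathfinder is a map $\sigma\colon(t,a)\mapsto d$. We now restrict Builder to tuples on which $\sigma$ ignores $a$.

A surjection $f\colon[n]\to[m]$ is *rigid* if $\min f^{-1}(1)<\dots<\min f^{-1}(m)$. We view tuples and lists as maps from their positions to $Q$. The following properties are immediate.

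- Compositions of rigid surjections are rigid.
- For $\lambda\in\Lambda$, we have $\mathrm{fst}(a)=\lambda$ iff $a=\lambda\circ g$ for a rigid surjection $g$.
- Consequently, $\mathrm{fst}(c\circ f)=\mathrm{fst}(c)$ for every $c\in Q^m$ and rigid $f\colon[n]\to[m]$.

**Fact 5.3** (Graham–Rothschild [12]). *For all $1\leq k\leq m$ there is $n=\mathrm{GR}(k,m)\geq m$ with the following property. For every 2-colouring of the rigid surjections $[n]\to[k]$, there is a rigid $f\colon[n]\to[m]$ such that all maps $g\circ f$, with $g\colon[m]\to[k]$ rigid, have the same colour.*

**Lemma 5.4.** *For every $M\geq|Q|$ there is $N$ with the following property. For every positional strategy $\sigma$ of Pathfinder in $\mathcal G_N$, there are a rigid $f\colon[N]\to[M]$ and a map $s\colon V\to\{0,1\}$ such that*

$$
\sigma(t,c\circ f)=s(t)\qquad\text{for all }t\in V\text{ and }c\in Q^M\text{ with }\mathrm{fst}(c)=\lambda(t).
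$$

*Proof.* Enumerate $V$ as $t_1,\dots,t_n$, and let $k_i\leq|Q|$ be the length of $\lambda(t_i)$. Put $N_0:=M$, $N_i:=\mathrm{GR}(k_i,N_{i-1})$ and $N:=N_n$.

Given $\sigma$, we define rigid maps $F_i\colon[N]\to[N_i]$ for $i=n,\dots,0$, starting with the identity $F_n$. Given $F_i$ with $i\geq1$, colour each rigid $g\colon[N_i]\to[k_i]$ by

$$
\sigma\big(t_i,\ \lambda(t_i)\circ g\circ F_i\big).
$$

Fact 5.3 gives a rigid $f_i\colon[N_i]\to[N_{i-1}]$ such that all maps $g'\circ f_i$, with $g'\colon[N_{i-1}]\to[k_i]$ rigid, have one colour. Call this colour $s(t_i)$, and put $F_{i-1}:=f_i\circ F_i$. Finally, let $f:=F_0$.

If $\mathrm{fst}(c)=\lambda(t_i)$, then $c=\lambda(t_i)\circ h$ for a rigid $h$. Hence

$$
c\circ f=\lambda(t_i)\circ(h\circ f_1\circ\dots\circ f_{i-1})\circ f_i\circ F_i .
$$

The map in parentheses is a rigid surjection $[N_{i-1}]\to[k_i]$, so $\sigma(t_i,c\circ f)=s(t_i)$. ∎

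**Lemma 5.5 (Soundness).** *Builder wins $\mathcal G_N$ for some $N$. Hence $\ell$ is realisable.*

*Proof.* Each map $s\colon V\to\{0,1\}$ determines a sequence of subtrees by $t^0:=\ell$ and $t^{i+1}:=t^i\cdot s(t^i)$. It also determines the branch word

$$
\beta_s:=(\lambda(t^0),s(t^0))\,(\lambda(t^1),s(t^1))\cdots .
$$

This word is ultimately periodic because $V$ is finite, and it belongs to $W$ because $\ell$ is certified. By Lemma 3.2 it is realisable.

Appending a copy of a thread to a realising tuple changes none of the lists. As there are finitely many maps $s$, some $M\geq|Q|$ is such that every $\beta_s$ is realised by exactly $M$ threads. Take $N$ from Lemma 5.4 for this $M$.

Suppose that Builder does not win $\mathcal G_N$. By Fact 5.2, Pathfinder has a positional winning strategy $\sigma$. Let $f$ and $s$ be given by Lemma 5.4. Take threads $r_1,\dots,r_M$ realising $\beta_s$, and put $c^i:=r_1(i)\cdots r_M(i)$.

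Let Builder choose the positions $(t^i,c^i\circ f)$ for $i=0,1,\dots$ in turn. These are positions of the game, since

$$
\mathrm{fst}(c^i\circ f)=\mathrm{fst}(c^i)=\lambda(t^i).
$$

At the $i$-th of them, $\sigma$ chooses $s(t^i)$, which leads to $t^{i+1}$. Coordinate $j$ follows $r_{f(j)}$, which is a thread along exactly these directions. So all of Builder's moves are legal, and every coordinate satisfies the parity condition. Builder wins a play consistent with $\sigma$, a contradiction. ∎

Lemmas 3.3 and 5.5 together prove Theorem 3.4.

## 6 Conclusions

Once a finite family of runs is ordered, its existence over a regular tree can be checked on single branches. This gives decidability over finite domains for monodic CTL\*, for its extensions by MSO-definable connectives, and for products with $\mathbf K_n$.

We have not determined the exact complexity of the monodic fragments. The Graham–Rothschild numbers do not affect the running time, since they occur only in the correctness proof. For products no elementary bound is possible, because $\mathbf K\times\mathbf K$ is non-elementary [9] and has the product finite model property [8]. Appendix B shows that $\mathrm{MSO}_{\mathsf{Fin}}$ cannot be closed under negation without losing decidability.

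## References

1. B. J. Bednarczyk, M. Swoboda. Towards finite satisfiability of PDL with loops. arXiv preprint, October 2026.
2. N. Bertrand, M. Dewaskar, B. Genest, H. Gimbert, A. A. Godbole. Controlling a population. *Log. Methods Comput. Sci.* 15(3), 2019.
3. M. Bojańczyk. Two-way alternating automata and finite models. *ICALP*, 2002.
4. M. Bojańczyk, L. Daviaud, B. Guillon, V. Penelle, A. V. Sreejith. Undecidability of a weak version of MSO+U. *Log. Methods Comput. Sci.* 16(1), 2020.
5. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
6. H. Calbrix, M. Nivat, A. Podelski. Ultimately periodic words of rational ω-languages. *MFPS*, 1993.
7. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29, 1999. For PDL: M. J. Fischer, R. E. Ladner. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.* 18, 1979.
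8. D. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications.* Elsevier, 2003.
9. S. Göller, J. C. Jung, M. Lohrey. The complexity of decomposing modal and first-order theories. *LICS*, 2012.
10. E. Grädel. On the restraining power of guards. *J. Symb. Log.* 64, 1999.
11. E. Grädel, P. Kolaitis, M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symb. Log.* 3, 1997.
12. R. L. Graham, B. L. Rothschild. Ramsey's theorem for $n$-parameter sets. *Trans. Amer. Math. Soc.* 159, 1971.
13. Y. Gurevich, L. Harrington. Trees, automata, and games. *STOC*, 1982.
14. E. Hazard, D. Kuperberg. Explorable automata. *CSL*, 2023.
15. I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Ann. Pure Appl. Log.* 106, 2000.
16. I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable and undecidable fragments of first-order branching temporal logics. *LICS*, 2002.
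17. N. Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. *Ann. Pure Appl. Log.* 69, 1994.
18. M. Naor, L. Stockmeyer. What can be computed locally? *SIAM J. Comput.* 24, 1995.
19. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969; and *Automata on Infinite Objects and Church's Problem.* AMS, 1972.
20. W. Thomas. Languages, automata, and logic. *Handbook of Formal Languages*, vol. 3, Springer, 1997.
21. F. Wolter, M. Zakharyaschev. Decidable fragments of first-order modal logics. *J. Symb. Log.* 66, 2001.
22. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.* 200, 1998.

## A Appendix for Section 2

### A.1 Countable flows

**Lemma A.1.** *A finite-domain satisfiable sentence of monodic CTL\* has a finite-domain model on a countable flow.*

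*Proof.* Take a finite-domain model, and fix a branch through each node $v$. For each subformula $\mathsf E\gamma$ and each assignment to its free variables making it true at $v$, also fix a witnessing branch. Starting from the root, repeatedly add the branches fixed for the nodes already selected.

The result is a countable flow without leaves. Its branches are branches of the original flow, and they include all witnesses fixed for its nodes. By induction on subformulae, truth is unchanged at its nodes and on its branches. ∎

Every countable flow is isomorphic to a labelled prefix-closed subset of $\mathbb N^*$. We code $n_1\cdots n_k$ by $0^{n_1}1\cdots0^{n_k}1$. The child relation becomes $w\in v0^*1$, which is MSO-definable. Thus an MSO formula $\mathrm{flow}(T)$ says that $T$ codes a flow of the given temporal language, and connectives can be evaluated on $T$ in MSO. A map from the flow to types is represented by a tree whose values outside the flow are arbitrary.

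### A.2 Proof of Lemma 2.1

We use the quasimodel construction of [15, 21]. Call a map $X$ from a flow to types *coherent* if, for every temporal subformula $\chi=\theta(\alpha_1,\dots,\alpha_k)$ and every node $v$,

$$
\chi\in X(v)\iff\theta\big(v,\{w:\alpha_1\in X(w)\},\dots,\{w:\alpha_k\in X(w)\}\big).
$$

This is expressed by an MSO formula $\mathrm{coh}(X,T)$.

Let $\mathrm{feas}(Z,(X_c)_c,T)$ say that $(Z(v),(X_c(v))_c)$ is feasible at every node $v$ of the flow, and that $\varphi$ belongs to every type in $Z(\varepsilon)$. The required sentence is

$$
\exists T\,\exists Z\,\exists(X_c)_c\ \Big(\mathrm{flow}(T)\wedge\mathrm{feas}(Z,(X_c)_c,T)\wedge\bigwedge_c\mathrm{coh}(X_c,T)\wedge\mathsf{Fin}_ZX.\,\mathrm{coh}(X,T)\Big).
$$

**From a model to the sentence.** For each element $d$, let $X_d(v)$ consist of the formulae in $\mathrm{sub}(\varphi)$ that are true of $d$ at $v$. These finitely many maps are coherent. Let $Z$ be their shadow, and let $X_c$ be the map of the element named by $c$. Interpreting each surrogate as the formula it replaces shows that all required profiles are feasible.

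**From the sentence to a model.** Let $X_1,\dots,X_N$ witness the $\mathsf{Fin}$ quantifier. For each node $v$, choose a finite structure $\mathfrak B_v$ with the profile prescribed at $v$. There are finitely many profiles, so we may assume that all these structures have at most $m$ elements.

Let $D$ be the disjoint union of $[N]\times[m]$ and the set of constants of $\varphi$, and put $X_{(j,i)}:=X_j$. Choose $h_v\colon D\to\mathfrak B_v$ that sends each constant to its value and maps $\{j\}\times[m]$ onto the set of elements of type $X_j(v)$. This map is surjective because $Z$ is the shadow of the $X_j$.

Define $\mathfrak B'_v$ on $D$ by pulling back all predicates along $h_v$, with each constant naming itself. As there is no equality, $h_v$ preserves and reflects all classical formulae. Hence every $d\in D$ has type $X_d(v)$ in $\mathfrak B'_v$.

Consider the model formed by the structures $\mathfrak B'_v$. We show by induction that a state subformula $\alpha$ holds at $v$ under an assignment iff $\overline\alpha$ holds in $\mathfrak B'_v$ under it. Only the case $\chi=\theta(\alpha_1,\dots,\alpha_k)$ needs an argument.

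Let $d$ be the value of the free variable of $\chi$, or any element if there is none. By induction, $\alpha_i$ holds at exactly the nodes $w$ with $\alpha_i\in X_d(w)$. By coherence, $\chi$ holds at $v$ iff $\chi\in X_d(v)$, that is, iff $\mathfrak B'_v\models\overline\chi(d)$. This completes the induction. In particular, $\varphi$ holds at the root. ∎

### A.3 Proof of Lemma 2.2

Types are now sets of subformulae of the product formula $\varphi$. The *depth* of a formula is its nesting depth of diamonds $\Diamond_i$. Define $\Psi_k(X,T)$ as the conjunction of the following requirements.

1. On the flow, $X$ respects the Boolean operations and is coherent for all subformulae of depth at most $k$.
2. If $k>0$, then for each $i\in[n]$ there is $Z_i$ with $\mathsf{Fin}_{Z_i}X'.\,\Psi_{k-1}(X',T)$ such that, for all nodes $v$ of the flow and all subformulae $\Diamond_i\alpha$ of depth at most $k$,
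$$
\Diamond_i\alpha\in X(v)\iff\alpha\in\tau\text{ for some }\tau\in Z_i(v).
$$

We claim that $\Psi_k(X,T)$ holds iff there are a finite-domain model on $T$ and a point $d$ such that $X(v)$ records the truth at $(v,d)$ of all subformulae of depth at most $k$, for every $v$. The proof is by induction on $k$.

Given such a model, requirement 1 is immediate. For requirement 2, use the truth maps of the finitely many $R_i$-successors of $d$.

Conversely, suppose that $\Psi_k(X,T)$ holds. If $k>0$, each member of each witnessing family has a finite-domain model with a distinguished point, by induction. Take the disjoint union of their Kripke frames, keeping the valuations; for $k=0$ this union is empty. Add a new point $d$, with an $R_i$-edge to each distinguished point from the $i$-th family. Read the valuation at $(v,d)$ from $X(v)$.

Truth at the old points is unchanged. Requirements 1 and 2 then give the claim at $d$, by induction on subformulae.

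For $k$ equal to the depth of $\varphi$, the required sentence is

$$
\exists T\,\exists X\,\big(\mathrm{flow}(T)\wedge\Psi_k(X,T)\wedge\varphi\in X(\varepsilon)\big).\qquad∎
$$

## B Appendix for Section 6

### B.1 Can the quantifier be used under negation?

**Proposition B.1.** *Truth is undecidable for sentences of MSO extended with $\mathsf{Fin}$ and unrestricted negation.*

*Proof.* Identify the branch $0^*$ with $\mathbb N$. For $Y\subseteq\mathbb N$, call $[y,y')$ a *block* if $y<y'$ are consecutive elements of $Y$. The blocks have bounded length iff $\mathbb N$ is a finite union of sets that each meet every block at most once. The latter statement is expressible using $\mathsf{Fin}$.

Its negation says that the distances between consecutive elements of $Y$ are unbounded. MSO over $(\mathbb N,<)$ extended with this predicate is undecidable [4]. ∎
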